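\documentclass[10pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
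\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\gt}{\vartriangleright}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\ad}{ad}

\title{The Optimal Number of Levels for Rough Surfaces and Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee's extension theorem computes the signature of a $\rho$-H\"older rough surface from its first $\lfloor 2/\rho\rfloor$ levels. It gains nothing from regularity of the rectangular increments, and Lee asked for an extension theorem which does.

In this article, we prove such a theorem by comparing a surface locally with a translation surface. For the resulting rectangular $\rho$-H\"older rough surfaces, $\lfloor 2/\rho\rfloor-1$ levels suffice, and for $\rho>\frac12$ the underlying surface has exactly one lift. The theorem covers a scale of regularity classes which includes Lee's, and holds with factorial decay in every Banach space. For membranes with $k$ parameters, the corresponding number of levels is $\lfloor k/\rho\rfloor-k+1$. We show that these numbers are optimal for every $\rho\le\frac12$, even along sequences of smooth maps. We also show that, outside countably many exponents, every rectangular H\"older map into a Euclidean space has a lift.
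\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Paths}
The signature of a smooth path is the series of its iterated integrals, and it turns concatenation into multiplication in the tensor algebra. For paths which are only $\rho$-H\"older, three facts describe how much of this construction remains.
\begin{enumerate}
\item \textbf{Extension.} The first $\lfloor 1/\rho\rfloor$ levels determine all the others, continuously and with factorial decay~\cite{Lyo98}.
\item \textbf{Optimality.} Fewer levels do not suffice. For instance, small fast circles can stay bounded in the $\frac12$-H\"older norm and shrink to a point while their area stays equal to one.
\item \textbf{Lifting.} If $1/\rho\notin\N$, the required levels can be supplied for every $\rho$-H\"older path~\cite{LV07}.
\end{enumerate}
We establish all three for maps of several parameters with regular rectangular increments.

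\subsection{Surfaces}
Let $X:[0,1]^2\to V$ be a smooth surface. To a rectangle $Q=[s_1,s_2]\times[t_1,t_2]$ we attach the signatures $x,y,z,w$ of $X$ along its bottom, right, top and left edges. Kapranov's surface signature~\cite{Kap15} adds an interior element $\bX_Q$ of a free crossed module, so that cutting $Q$ in either direction corresponds to an algebraic composition. Lee~\cite{Lee24} and, independently, Chevyrev, Diehl, Ebrahimi-Fard and Tapia~\cite{CDET} defined rough surfaces by postulating finitely many levels of such a \emph{multiplicative functional}.

\begin{theorem}[Informal, {\cite[Section 5.3]{Lee24}}]\label{thm:lee}
Let $V$ be finite dimensional. A weakly geometric $\rho$-H\"older multiplicative functional given up to level $\lfloor 2/\rho\rfloor$ extends uniquely to all levels, and the extension decays factorially.
\end{theorem}

The second level of $\bX_Q$ is the signed area of the boundary, so no data beyond $X$ is needed when $\rho>\frac23$. Now suppose that $X$ is \emph{rectangular $\rho$-H\"older}: it is $\rho$-H\"older, and
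\[
\square_QX\coloneqq X_{s_2,t_2}-X_{s_2,t_1}-X_{s_1,t_2}+X_{s_1,t_1}\quad\text{satisfies}\quad\|\square_QX\|\lesssim|Q|^\rho,
\]
where $|Q|$ is the area. For $\rho>\frac12$, two-parameter Young integration produces a natural third level. However, the extension theorems of~\cite{Lee24,CDET} do not single it out. When $\rho\le\frac23$, their hypotheses allow one to add a multiple of $|Q|$ to that level, and the rectangular version in~\cite[Appendix G]{Lee24} still requires $\lfloor 2/\rho\rfloor$ levels. The first open problem in~\cite[Section 6]{Lee24} asks for an extension theorem which uses rectangular regularity and gives a unique lift for $\rho>\frac12$. The same list raises the case of Banach spaces, where the proof of factorial decay does not apply, and the case of more than two parameters.

\subsection{Contributions}
We address these three problems for all $\rho\in(0,1]$.

\subsubsection{Rough Surfaces}
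On $Q$, a rectangular $\rho$-H\"older surface lies within $O(|Q|^\rho)$ of the translation surface $X_{s,t_1}+X_{s_1,t}-X_{s_1,t_1}$. We show that the signature of a translation surface is an explicit algebraic function $\bT(x,w)$ of two path signatures, so that it makes sense at any regularity. We then measure the distance from $\bX_Q$ to $\bT(x,w)$, rather than to the identity. The rectangular H\"older condition at level $j$ becomes
\begin{equation}\label{eq:intro}
\big\|(\bX_Q-\bT(x,w))^{(j)}\big\|\lesssim|Q|^\rho\operatorname{diam}(Q)^{(j-1)\rho}.
\end{equation}
For the boundary part of $\bX_Q$, this bound already follows from Lee's rectangular conditions on the edges. Our main result is stated formally in Theorem~\ref{thm:main} and Corollary~\ref{cor:young}.

\begin{theorem}[Informal]
Let $V$ be a Banach space. A rectangular $\rho$-H\"older multiplicative functional given up to level $\lfloor 2/\rho\rfloor-1$ extends uniquely to all levels, with factorial decay and locally Lipschitz dependence on the data. If $\rho>\frac12$, every rectangular $\rho$-H\"older surface has exactly one such lift.
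\end{theorem}

The formal statement allows a family of weights in place of $|Q|^\rho$. The weight $|Q|^{\rho/2}$ gives Theorem~\ref{thm:lee}, now in Banach spaces and without assuming geometricity. The weight $\operatorname{diam}(Q)^\rho$ shows that the path continuity hypothesis of~\cite{Lee24} can be dropped. The weights $|Q|^\sigma$ give a unique lift whenever $\rho+\sigma>1$, a condition which contains both thresholds $\frac23$ and $\frac12$.

\subsubsection{Rough Membranes}
In dimensions three and higher, Kapranov's construction is abelian and is described by integrals of polynomial differential forms. For a map on $[0,1]^k$, we collect these moments over the faces of a box into one element of a commutative algebra, and impose the analogue of~\eqref{eq:intro} on its logarithm. The following is stated formally in Theorem~\ref{thm:membrane}.

\begin{theorem}[Informal]
A rectangular $\rho$-H\"older membrane functional with $k$ parameters extends uniquely from level
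\[
N_k=\lfloor k/\rho\rfloor-k+1
\]
to all levels. If $\rho>\frac12$, the underlying map determines it, whatever the value of $k$.
\end{theorem}

\subsubsection{Optimality and Lifting}
Since the threshold $\frac12$ is the same as for paths, one might expect $\lfloor 1/\rho\rfloor$ levels to suffice in general. This is false.

\begin{theorem}[Informal]
Let $\rho\le\frac12$ and $k\ge2$. There are smooth maps $[0,1]^k\to\R^{k+1}$ whose levels below $N_k$ obey uniform rectangular $\rho$-H\"older bounds and converge uniformly to zero, while level $N_k$ does not converge to zero. For $k=2$, the same holds for the nonabelian surface signature.
\end{theorem}

This is Theorem~\ref{thm:optimal}. The same examples show that, for $\rho<\frac12$, rectangular regularity of the edges alone saves no level, so a condition on the interior such as~\eqref{eq:intro} is necessary. This condition does not restrict the underlying map: outside countably many exponents, every rectangular H\"older map into a Euclidean space has a lift which satisfies it (Theorems~\ref{thm:lift} and~\ref{thm:membrane}).

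\subsection{Related Work}
The closest works are~\cite{Lee24,CDET}. We use the associative framework of~\cite{Lee24}, which builds on~\cite{Kap15,FM16}. Lee and Oberhauser~\cite{LO23} constructed surface holonomy in the Young regime as a continuous extension from smooth surfaces. The corresponding third level appears in~\cite[Section 5.3]{Lee24} and~\cite[Section 6.5.1]{CDET}, and both point out that no uniqueness is obtained. Bischoff and Lee~\cite{BL25} describe the smooth surface signature by its boundary and its moments.

The sewing lemma is due to Gubinelli~\cite{Gub04} and to Feyel and de La Pradelle~\cite{FdLP06}. Higher dimensional versions underlie the integration of H\"older forms in~\cite{Zus11,ST21,CS24}, and Lemma~\ref{lem:sew} is a variant of these arguments. Lemma~\ref{lem:sewlow} extends to boxes the sewing lemma for small exponents of Broux and Zambotti~\cite{BZ22}, who used theirs to prove a Lyons--Victoir theorem. Rectangular increments are the basis of the sewing theories in~\cite{CG14,Har21,HT26}. Below the Young regime, those theories postulate iterated integrals which are not part of the surface signature.

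\section{The Free Crossed Module}

In this section, we recall the algebra of~\cite[Sections 3 and 4]{Lee24}, rewrite its composition laws in linear form, and compute the signature of a translation surface. Throughout, $V$ is a real Banach space and tensor products are completed projective tensor products. The superscript $(j)$ denotes the component of level $j$, and $(\le n)$ denotes truncation. Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on the level.

A \emph{box} is a product $Q\subset[0,1]^k$ of nondegenerate closed intervals. We write $|Q|$ for its volume and $d=d(Q)$ for its longest side length. A \emph{cut} divides $Q$ by a hyperplane $s_i=\mathrm{const}$ into a lower box $Q'$ and an upper box $Q''$. Primes on other symbols refer to these two boxes. The \emph{defect} of a function $\Xi$ on boxes at a cut is
\[
\df\Xi\coloneqq\Xi(Q)-\Xi(Q')-\Xi(Q'').
\]
We call $\Xi$ \emph{additive} if all its defects vanish, and \emph{negligible} if $\Xi(Q)=O(d^\theta)$ for some $\theta>k$. A negligible additive function is zero, since its value is a sum of $O(r^{-k})$ terms of size $O(r^\theta)$ for every small $r$.

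\subsection{Multiplicative Functionals}
\textbf{Tensors.} Let $T_0=\prod_{j\ge0}V^{\otimes j}$. We identify $\Lambda^2V$ with the antisymmetric tensors in $V^{\otimes2}$, so that $u\wedge v=uv-vu$. The inclusion induces maps
\[
\delta:\bigoplus_{i=0}^{j-2}V^{\otimes i}\otimes\Lambda^2V\otimes V^{\otimes(j-i-2)}\to V^{\otimes j},
\]
where the sum carries the $\ell^1$ norm. Let $T_1^{(j)}$ be the quotient of this sum by the closed span of the Peiffer elements $\delta(E)F-E\delta(F)$ of level $j$. Then $T_1=\prod_{j\ge2}T_1^{(j)}$ is a $T_0$-bimodule with the associative product $E*F=\delta(E)F=E\delta(F)$. On homogeneous elements, $\delta$ and all products have norm at most one. If $\dim V<\infty$, our norms at level $j$ differ from those in~\cite{Lee24} by a factor of at most $C^j$.

\medskip
\textbf{Groups.} Let $U_0\subset T_0$ be the group of series with constant term one, and let $U_1=1+T_1$. With $\delta(1)=1$ and $x\gt(1+E)=1+xEx^{-1}$, these form a crossed module of groups~\cite{FM16}. Let $\fg_0\subset T_0$ and $\fg_1\subset T_1$ be the levelwise closed spans of the elements
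\[
[v_1,\dots[v_{j-1},v_j]\dots]\quad\text{and}\quad[v_1,\dots[v_{j-2},v_{j-1}\wedge v_j]\dots]\qquad(v_i\in V)
\]
respectively, where brackets are commutators. We have $[\fg_0,\fg_1]\subset\fg_1$ and $E*F-F*E=[\delta E,F]$. Hence the \emph{group-like elements} $G_0=\exp\fg_0$ and $G_1=\exp_*\fg_1$ form a crossed submodule.

\medskip
\textbf{Squares.} A \emph{square} consists of bottom, right, top and left edges $x,y,z,w\in U_0$ and an interior $E\in U_1$ with $\delta E=xyz^{-1}w^{-1}$. Two squares with $y'=w''$ compose horizontally, and two squares with $z'=x''$ compose vertically. Consecutive edges are multiplied, and the new interiors are
\begin{equation}\label{eq:comp}
(x'\gt E'')*E'\quad\text{and}\quad E'*(w'\gt E'')
\end{equation}
respectively. Over any crossed module, these operations are associative, have identities and inverses, and satisfy the interchange law~\cite[Section 6.6]{BHS11}. This applies to the truncations at level $n$. It also applies to \emph{mixed squares of level $n$}, which have interior in $U_1^{(\le n)}$ and edges in $U_0^{(\le n-1)}$, and satisfy the boundary identity up to level $n-1$. Indeed, tensors of level $n$ act as zero on $T_1^{(\le n)}$, so this pair of groups is again a crossed module.

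\begin{definition}
Let $n\in\N\cup\{\infty\}$. A \emph{multiplicative functional $\XX$ of level $n$} assigns an element of $U_0^{(\le n)}$ to each horizontal or vertical segment of $[0,1]^2$, and an element $\bX_Q\in U_1^{(\le n)}$ to each rectangle. We require that each rectangle gives a square $(x,y,z,w,\bX_Q)$, and that for each cut this square is the composition of the squares of $Q'$ and $Q''$. We call $\XX$ \emph{geometric} if its values are group-like.
\end{definition}

\begin{lemma}\label{lem:linear}
Suppose that the edges are multiplicative under concatenation, and put $\Phi=(\bX_Q-1)wz$. Then $\XX$ is a multiplicative functional if and only if $\delta\Phi=xy-wz$ and
\begin{equation}\label{eq:linear}
\Phi=\Phi'z''+x'\Phi''\quad\text{(horizontally)},\qquad\Phi=\Phi'y''+w'\Phi''\quad\text{(vertically)}.
\end{equation}
The same holds for mixed squares of level $n$, with $\delta\Phi=xy-wz$ required up to level $n-1$.
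\end{lemma}
\begin{proof}
The first identity restates $\delta\bX_Q=xyz^{-1}w^{-1}$. For $E,F\in U_1$ we have $E*F-1=(E-1)\delta F+(F-1)$. We apply this to the two products in~\eqref{eq:comp}. Multiplying on the right by $w'z'z''$ in the first case and by $w'w''z''$ in the second gives the right-hand sides of~\eqref{eq:linear}.
\end{proof}

The expression $xy-wz$ also satisfies~\eqref{eq:linear}, by direct expansion. We will repeatedly use the fact that two solutions of~\eqref{eq:linear} which agree below level $j$ differ at level $j$ by an additive function.

\medskip
\textbf{Smooth Surfaces.} If $\dim V<\infty$ and $X$ is smooth, its signature is a geometric multiplicative functional with $\bX_Q^{(j)}=O(d^j)$, see~\cite[Section 4.4]{Lee24}. If $p$ is the lower left corner of $Q$, then
\begin{equation}\label{eq:low}
\bX_Q^{(2)}=\int_Q\partial_sX\wedge\partial_tX,\qquad\bX_Q^{(3)}=\int_Q[X-X_p,\partial_sX\wedge\partial_tX].
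\end{equation}
It is the only multiplicative functional with these edges and with $\bX_Q^{(j)}=O(d^j)$. Indeed, $\delta$ is injective at level two, and a first discrepancy at a higher level would be additive and negligible.

\subsection{Translation Surfaces}
The computation in the next proof is the one by which Dirac relates Poisson brackets to commutators~\cite[\S21]{Dir58}. Here, its conclusion is exactly the Peiffer identity.

\begin{lemma}\label{lem:bracket}
There is a graded bilinear map $\{\cdot,\cdot\}:T_0\times T_0\to T_1$ with $\{u,v\}=u\wedge v$ for $u,v\in V$, such that
\[
\{uu',v\}=u\{u',v\}+\{u,v\}u',\qquad\{u,vv'\}=\{u,v\}v'+v\{u,v'\},\qquad\delta\{u,v\}=[u,v].
\]
If $u$ and $v$ have levels $i$ and $j$, then $\|\{u,v\}\|\le2ij\|u\|\|v\|$.
\end{lemma}
\begin{proof}
For $u\in V$, extend $v\mapsto u\wedge v$ to a derivation $\{u,\cdot\}$ of the algebraic tensor algebra with values in $T_1$. For each tensor $v$, extend $u\mapsto\{u,v\}$ from $V$ to a derivation. The first and third identities follow, since the commutator is a derivation in each variable. On elementary tensors of levels $i$ and $j$, the bracket is a sum of $ij$ terms of norm at most $2\|u\|\|v\|$. Hence it extends to the completion with the stated bound.

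The second identity holds for $u\in\R\oplus V$. If it holds for $u$ and $u'$, then expanding by the first identity gives
\[
\{uu',vv'\}-\{uu',v\}v'-v\{uu',v'\}=[u,v]\{u',v'\}-\{u,v\}[u',v'].
\]
This is a Peiffer element, so it vanishes.
\end{proof}

For $x,w\in U_0$, we define
\[
\bT(x,w)\coloneqq1+\{x,w\}x^{-1}w^{-1}.
\]
By Lemmas~\ref{lem:linear} and~\ref{lem:bracket}, the tuples $(x,w,x,w,\bT(x,w))$ are squares, and their compositions are of the same form. If $x$ and $w$ are the signatures of smooth paths $\xi$ and $\zeta$ in a finite dimensional space, the uniqueness noted above shows that $\bT(x,w)$ is the signature of $\xi_s+\zeta_t$.

\begin{lemma}\label{lem:Tgroup}
If $x,w\in G_0$, then $\bT(x,w)\in G_1$.
\end{lemma}
\begin{proof}
We work in a truncation and write $x=e^u$, $w=e^v$ with $u,v\in\fg_0$. The identity
\[
\{[u_1,u_2],v\}=[u_1,\{u_2,v\}]-[u_2,\{u_1,v\}]
\]
and its analogue in the second variable give $\{\fg_0,\fg_0\}\subset\fg_1$. Since $\{\cdot,v\}$ is a derivation,
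\[
E\coloneqq\{x,v\}x^{-1}=\int_0^1e^{s\ad u}\{u,v\}\,ds\in\fg_1.
\]
By the vertical composition law, $F_t=\bT(x,e^{tv})$ solves $\dot F_t=F_t*(e^{t\ad v}E)$ with $F_0=1$. The generator lies in the closed nilpotent Lie algebra $\fg_1^{(\le n)}$, so the finite Magnus series for $\log_*F_t$ lies in it as well.
\end{proof}

We measure the deviation of a functional from a translation surface by
\[
A\coloneqq z-x,\qquad B\coloneqq y-w,\qquad R\coloneqq\Phi-\{x,w\}.
\]
Subtracting the two Leibniz rules from~\eqref{eq:linear} gives
\begin{equation}\label{eq:R}
\begin{aligned}
R&=R'z''+x'R''+\{x',w'\}A''+x'\{x'',B'\}&&\text{(horizontally)},\\
R&=R'y''+w'R''+\{x',w'\}B''+w'\{A',w''\}&&\text{(vertically)}.
\end{aligned}
\end{equation}
Every term on the right contains one of the small quantities $A$, $B$, $R$. This is what saves a level. We also record
\begin{equation}\label{eq:Rbdy}
\delta\Phi-(xy-wz)=\delta R-(xB-wA),\qquad(\bX_Q-\bT(x,w))wz=R-\{x,w\}x^{-1}A.
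\end{equation}

\section{Sewing on Boxes}

In this section, $\Xi$ is a function on the boxes of $[0,1]^k$ with values in a Banach space. No continuity is assumed, and we set $\Xi=0$ on sets with empty interior. We write $\cD_m$ for the dyadic cubes of side $2^{-m}$, and $h_i$ for the side lengths of $Q$. Defects are measured by
\[
W(Q)\coloneqq|Q|^\eta\,d(Q)^\gamma.
\]

\begin{lemma}\label{lem:sew}
Let $0\le\eta\le1$ and $\gamma>k(1-\eta)$. Suppose that $\|\df\Xi\|\le\psi(Q)W(Q)$ for every cut, where $\psi$ is finite and nondecreasing under inclusion. Then there is an additive function $\cI\Xi$, depending linearly on $\Xi$, such that
\[
\|\Xi(Q)-\cI\Xi(Q)\|\le C\psi(Q)W(Q),\qquad C=C(k,\eta,\gamma).
\]
In particular, if $\Xi$ is negligible, then $\|\Xi\|\le C\psi W$. The same holds for functions defined only on the subboxes of a given box.
\end{lemma}
\begin{proof}
Put $\Xi_m(Q)=\sum_{D\in\cD_m}\Xi(Q\cap D)$, and let $r=2^{-m}\le d$. The grid divides each side of $Q$ into at most $3d/r$ intervals. By H\"older's inequality,
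\begin{equation}\label{eq:count}
\sum_{D\in\cD_m}W(Q\cap D)\le r^\gamma\prod_{i=1}^k(3d/r)^{1-\eta}h_i^\eta\le3^kW(Q)(r/d)^{\gamma-k(1-\eta)},
\end{equation}
where degenerate pieces are omitted. Passing from $\Xi_m$ to $\Xi_{m+1}$ takes fewer than $2^k$ cuts in each piece. Thus $\|\Xi_{m+1}(Q)-\Xi_m(Q)\|$ is at most $2^k\psi(Q)$ times~\eqref{eq:count}. For the least $m$ with $r\le d$ there are at most $6^k$ pieces, so $\|\Xi_m(Q)-\Xi(Q)\|\le6^k\psi(Q)W(Q)$. Summing a geometric series shows that $\cI\Xi=\lim_m\Xi_m$ exists and obeys the bound. A cut of $Q$ induces at most one cut in each piece, so $\df\Xi_m\to0$ by~\eqref{eq:count}. Finally, $W$ is negligible. If $\Xi$ is negligible too, then so is $\cI\Xi$, which therefore vanishes.
\end{proof}

For smaller $\gamma$, uniqueness is lost, but existence persists outside finitely many exponents. We will use this only for the lifting theorems. The last step of the proof keeps the terms which are summable at small scales and discards those which are summable at large scales, as in reconstruction at negative regularity~\cite{Hai14}.

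\begin{lemma}\label{lem:sewlow}
Let $0<\eta<1$ and $\gamma\ge0$, with $\gamma/(1-\eta)\notin\{1,\dots,k\}$. If $\|\df\Xi\|\le LW$, then there is an additive function $\cI\Xi$, depending linearly on $\Xi$, such that $\|\Xi-\cI\Xi\|\le C(k,\eta,\gamma)LW$.
\end{lemma}
\begin{proof}
We may take $L=1$.

\textbf{Step 1: $k=1$ and $\gamma=0$} (compare~\cite{LV07,BZ22}). Put $c([0,1])=0$. For a dyadic interval $D$ with halves $D'$ and $D''$, put $c(D')=c(D'')=\frac12(c(D)+\df\Xi)$, where the defect is taken at this cut. Then $\Xi+c$ is additive under halving of dyadic intervals, and $\|c(D)\|\lesssim|D|^\eta$ by induction, since $\eta<1$. Set
\[
\cI_m(Q)=\sum_{D\in\cD_m}\Big(\Xi(Q\cap D)+\frac{|Q\cap D|}{|D|}\,c(D)\Big).
\]
Only the cells containing the endpoints of $Q$ contribute to $\cI_{m+1}(Q)-\cI_m(Q)$, and only the cell containing the cut contributes to $\df\cI_m$. Both quantities are thus $O(2^{-m\eta})$. For the least $m$ with $2^{-m}\le|Q|$, we have $\cI_m(Q)-\Xi(Q)=O(|Q|^\eta)$. Hence $\lim_m\cI_m$ has the required properties.

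\textbf{Step 2: $\gamma=0$.} We apply Step 1 in each coordinate in turn, keeping the other sides fixed. Each application changes the function by $O(|Q|^\eta)$, so all defects remain $O(|Q|^\eta)$. By linearity, it preserves additivity in the coordinates already treated.

\textbf{Step 3: $\gamma>0$.} Let $D$ be a dyadic cube of side $r=2^{-m}$. After rescaling, Step 2 gives an additive function $\cI_D$ on the subboxes of $D$ with $\|\cI_D(Q)-\Xi(Q)\|\lesssim r^\gamma|Q|^\eta$. If $m\ge1$ and $\widehat D$ is the parent of $D$, then $\cJ_D=\cI_D-\cI_{\widehat D}$ is additive on $D$ and is $O(r^\gamma|Q|^\eta)$.

For $Q\subset D$, let $Q^i$ be obtained by replacing the $i$th side of $Q$ with that of $D$. The operators $(E_i\cJ)(Q)=(h_i/r)\cJ(Q^i)$ commute, and preserve both additivity and the last bound. For $U\subset\{1,\dots,k\}$, put
\[
\cJ_D^U=\prod_{i\in U}E_i\prod_{i\notin U}(1-E_i)\,\cJ_D,\qquad\text{so that}\qquad\|\cJ_D^U(Q)\|\lesssim r^\gamma\prod_{i\in U}h_ir^{\eta-1}\prod_{i\notin U}h_i^\eta.
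\]
These functions sum to $\cJ_D$, and $\cJ_D^U(Q)=0$ if $h_i=r$ for some $i\notin U$. For an arbitrary box $Q$, let $\cJ_m^U(Q)=\sum_{D\in\cD_m}\cJ_D^U(Q\cap D)$. In each direction outside $U$, at most two positions of $D$ contribute. Therefore, for all $m\ge1$,
\begin{equation}\label{eq:JU}
\|\cJ_m^U(Q)\|\lesssim W(Q)\,(2^{-m}/d)^{\gamma_U},\qquad\gamma_U\coloneqq\gamma-|U|(1-\eta)\ne0.
\end{equation}
We define the additive function $\cI\Xi=\cI_{[0,1]^k}+\sum_{m\ge1}\sum_{\gamma_U>0}\cJ_m^U$. If $m_0$ is least with $2^{-m_0}\le d$, telescoping gives
\[
\cI\Xi(Q)=\sum_{D\in\cD_{m_0}}\cI_D(Q\cap D)+\sum_{m>m_0}\sum_{\gamma_U>0}\cJ_m^U(Q)-\sum_{m=1}^{m_0}\sum_{\gamma_U<0}\cJ_m^U(Q).
\]
The first sum is $\Xi(Q)+O(W(Q))$, and the other two are $O(W(Q))$ by~\eqref{eq:JU}.
\end{proof}

\section{Rough Surfaces}

\subsection{H\"older Functionals}
We fix exponents $\brho=(\rho,a,b)$ with $0<\rho\le1$ and $0\le a\le b\le\rho\le a+b$. For a rectangle of width $h$ and height $\ell$, we put
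\[
g(Q)\coloneqq\min(h,\ell)^a\max(h,\ell)^b=|Q|^ad^{\,b-a}.
\]
Both $g$ and $g/h^a$ are nondecreasing in $h$, and symmetrically in $\ell$. Moreover, $|Q|^\rho\le g\le d^\rho$. We keep track of factorials with $\omega_j(t)\coloneqq(t^j/j!)^\rho$. The binomial theorem gives
\begin{equation}\label{eq:binom}
\omega_i(s)\,\omega_j(t)\le\omega_{i+j}(s+t).
\end{equation}

\begin{definition}
A multiplicative functional of level $n$ is \emph{$\brho$-H\"older} if, for each finite $1\le j\le n$, there are constants $p_j$ and $r_j$ such that on every rectangle
\begin{align}
\|x^{(j)}\|,\|z^{(j)}\|&\le p_j\,\omega_j(h),&\|y^{(j)}\|,\|w^{(j)}\|&\le p_j\,\omega_j(\ell),\tag{H1}\label{H1}\\
\|A^{(j)}\|&\le p_j\,g\,\omega_{j-1}(h),&\|B^{(j)}\|&\le p_j\,g\,\omega_{j-1}(\ell),\tag{H2}\label{H2}\\
\|R^{(j)}\|&\le r_j\,g\,\omega_{j-1}(h+\ell).\tag{H3}\label{H3}
\end{align}
We take $p_j$ and $r_j$ to be the least such constants, and put $\|\XX\|_n=\max_{j\le n}(p_j+r_j)$. The distance $\|\XX;\YY\|_n$ is defined in the same way from the differences of $x,y,z,w,A,B,R$. When $a=b=\rho$, we call $\XX$ \emph{rectangular $\rho$-H\"older}.
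\end{definition}

Given \eqref{H1} and \eqref{H2}, the second identity in~\eqref{eq:Rbdy} shows that \eqref{H3} is equivalent to
\begin{equation}\label{eq:H3'}
\|(\bX_Q-\bT(x,w))^{(j)}\|\lesssim g\,d^{(j-1)\rho}\qquad(j\le n).
\end{equation}
The first identity shows that $\delta R=xB-wA$ satisfies this bound automatically. In particular, \eqref{H3} is automatic at level two.

\begin{example}\label{ex:classes}
If $a+b=\rho$, then $\|\bT(x,w)^{(j)}\|\lesssim|Q|^\rho d^{(j-2)\rho}\le g\,d^{(j-1)\rho}$, so $\bT$ can be omitted from~\eqref{eq:H3'}. For $a=b=\rho/2$, we obtain the path regularity, path continuity and surface regularity conditions of~\cite[Section 5.2]{Lee24}, up to constants. For $(a,b)=(0,\rho)$, condition \eqref{H2} follows from \eqref{H1}, and the only requirement is that level $j$ of every segment and rectangle is $O(\operatorname{diam}^{j\rho})$. For $a=b=\rho$, \eqref{H2} is the rectangular path continuity condition of~\cite[Appendix G]{Lee24}, and \eqref{H3} is~\eqref{eq:intro}.
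\end{example}

\subsection{The Extension Theorem and Its Consequences}
The least integer $n$ with $n\rho+a+b>2$ is
\[
N\coloneqq1+\Big\lfloor\frac{2-a-b}{\rho}\Big\rfloor.
\]
It equals $\lfloor2/\rho\rfloor$ when $a+b=\rho$, and $\lfloor2/\rho\rfloor-1$ in the rectangular case.

\begin{theorem}\label{thm:main}
Let $V$ be a Banach space and $N\le n<\infty$. Every $\brho$-H\"older multiplicative functional $\XX$ of level $n$ has a unique $\brho$-H\"older multiplicative extension to each higher level, and hence to level $\infty$. The extension, denoted by the same symbol, has the following properties.
\begin{enumerate}
\item It is geometric if the original functional is geometric.
\item If $\|\XX\|_n,\|\YY\|_n\le M$, there is a constant $L=L(\brho,n,M)$ such that, for all $j\ge1$,
\begin{align*}
\|\XX\|_j&\le L^j,&\|\bX_Q^{(j)}\|&\le L^j(|Q|/d^2)^a\,\omega_j(d),\\
\|\XX;\YY\|_j&\le L^j\|\XX;\YY\|_n,&\|\bX_Q^{(j)}-\bY_Q^{(j)}\|&\le L^j(|Q|/d^2)^a\,\omega_j(d)\,\|\XX;\YY\|_n.
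\end{align*}
\item If a sequence is bounded in $\|\cdot\|_n$ and converges uniformly to $\XX$ in the levels up to $n$, then it converges uniformly to $\XX$ in every level.
\end{enumerate}
\end{theorem}

A bounded $2$-connection with values in a crossed module of Banach algebras induces maps on $T_1^{(j)}$ of norm at most $C^j$. By (2), the series defining its surface holonomy in~\cite[Section 5.5]{Lee24} converges absolutely, and is a locally Lipschitz function of the first $N$ levels.

\begin{corollary}\label{cor:young}
Let $\rho/2\le\sigma\le\rho$ and $\rho+\sigma>1$. Let $X:[0,1]^2\to V$ be $\rho$-H\"older with $\|\square_QX\|\lesssim|Q|^\sigma$. Then exactly one $(\rho,\sigma,\sigma)$-H\"older multiplicative functional of level $\infty$ has the increments of $X$ as its first level. It is geometric, and the conclusions of Theorem~\ref{thm:main} hold with $n=1$.
\end{corollary}

The case $\sigma=\rho>\frac12$ answers the question in~\cite[Section 6]{Lee24}. For a smooth surface in finite dimensions, the lift with $\rho=\sigma=1$ satisfies $\bX_Q^{(j)}=O(d^j)$, so it is the signature. In particular, signatures of smooth surfaces are $\brho$-H\"older for all $\brho$.

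Below level $N$, we have the following analogue of the Lyons--Victoir theorem.

\begin{theorem}\label{thm:lift}
Let $\dim V<\infty$ and $2/\rho\notin\N$. Every geometric rectangular $\rho$-H\"older multiplicative functional of level $n\ge1$ extends to one of level $\infty$. In particular, every rectangular $\rho$-H\"older surface has such a lift.
\end{theorem}

\subsection{Proof of the Extension Theorem}
Let $j>n$, and suppose that the levels below $j$ have been constructed. The proof has four parts.
\begin{enumerate}
\item \textbf{Edges.} We extend the edges by one-dimensional sewing.
\item \textbf{Interior.} We solve~\eqref{eq:linear} algebraically at level $j$, and correct the solution by an additive function so that \eqref{H3} holds.
\item \textbf{Algebraic Constraints.} The failures of geometricity and of the boundary identity are additive and negligible, so they vanish. Unlike~\cite{Lee24}, we need no section of $\delta$.
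\item \textbf{Decay and Continuity.} We solve the resulting recursions for $p_j$ and $r_j$.
\end{enumerate}
Throughout, $C\ge1$ depends only on $\brho$ and $n$, and not on $j$.

\subsubsection{Edges}\label{sss:edges}
Here we only use $n\rho+a>1$, which holds since $b\le1$. Fix a horizontal line. Let $\hat x_s\in U_0^{(\le j)}$ be the value of the segment $[0,s]$, with zero placed at level $j$, and put $\xi([s_1,s_2])=(\hat x_{s_1}^{-1}\hat x_{s_2})^{(j)}$. By~\eqref{eq:binom},
\[
\df\xi=\sum_{i=1}^{j-1}x'^{(i)}x''^{(j-i)},\qquad\|\df\xi\|\le\omega_j(h)\sum_{i=1}^{j-1}p_ip_{j-i}.
\]
We apply Lemma~\ref{lem:sew} with $k=1$, $\eta=0$ and $\gamma=(n+1)\rho$, and define $x^{(j)}=\xi-\cI\xi$. This is multiplicative and satisfies \eqref{H1}. It is Lyons' extension.

Now fix the vertical side of a rectangle. As a function of the horizontal side, $A^{(j)}$ is negligible by \eqref{H1}. Since $A=A'z''+x'A''$, we have
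\[
\|\df A^{(j)}\|\le2g\,\omega_{j-1}(h)\sum_{i=1}^{j-1}p_ip_{j-i}.
\]
The function $g\,\omega_{j-1}(h)/h^{n\rho+a}$ is nondecreasing in $h$. Thus Lemma~\ref{lem:sew}, with $\eta=0$ and $\gamma=n\rho+a$, gives \eqref{H2}. Vertical segments are treated in the same way, and we obtain
\begin{equation}\label{eq:prec}
p_j\le C\sum_{i=1}^{j-1}p_ip_{j-i}.
\end{equation}

\subsubsection{Interior}\label{sss:interior}
We first extend $\XX$ to a multiplicative family of mixed squares of level $j$, without any bound. On the rectangles $[0,s]\times[0,t]$, place zero at level $j$ of the interior. Degenerate rectangles are given identity squares. Define the square of a strip $[0,s]\times[t_1,t_2]$ by vertically cancelling the square of $[0,s]\times[0,t_1]$ from that of $[0,s]\times[0,t_2]$. Define the square of a general rectangle $Q$ by horizontally cancelling the strip $P$ to its left from the strip $P\cup Q$.

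By associativity, strips are vertically multiplicative and all rectangles are horizontally multiplicative. If a cut at constant $t$ divides $P$ and $Q$, we write $\odot_h$ and $\odot_v$ for the compositions of the corresponding squares. The interchange law gives
\[
P\odot_hQ=(P'\odot_hQ')\odot_v(P''\odot_hQ'')=P\odot_h(Q'\odot_vQ'').
\]
Cancelling $P$ proves vertical multiplicativity. The family agrees with $\XX$ below level $j$, since $\XX$ is multiplicative.

Let $\Psi$ be the corresponding solution of~\eqref{eq:linear}, and put $\Xi=(\Psi-\{x,w\})^{(j)}$. By~\eqref{eq:R}, its defect for a horizontal composition is
\[
\df\Xi=\big(R'(z''-1)+(x'-1)R''+\{x',w'\}A''+x'\{x'',B'\}\big)^{(j)},
\]
which involves only levels below $j$. The vertical case is symmetric. With $p_0=1$, Lemma~\ref{lem:bracket} and~\eqref{eq:binom} give
\[
\|\df\Xi\|\le q_j\,g\,\omega_{j-1}(h+\ell),\qquad q_j\coloneqq2\sum_{i=2}^{j-1}r_ip_{j-i}+4j^2\sum_{i_1+i_2+i_3=j}p_{i_1}p_{i_2}p_{i_3}.
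\]
We apply Lemma~\ref{lem:sew} with $k=2$ and
\[
\eta=a,\qquad\gamma=b-a+n\rho,\qquad\psi=2^{n\rho}q_j\,\frac{\omega_{j-1}(h+\ell)}{(h+\ell)^{n\rho}}.
\]
The hypothesis $\gamma>2(1-\eta)$ is exactly $n\ge N$, and $\psi$ is nondecreasing because $j-1\ge n$. We define $\Phi^{(j)}=\Psi^{(j)}-\cI\Xi$. Then~\eqref{eq:linear} holds up to level $j$, and $R^{(j)}=\Xi-\cI\Xi$ satisfies \eqref{H3} with
\begin{equation}\label{eq:rrec}
r_j\le Cq_j.
\end{equation}

\subsubsection{Algebraic Constraints}\label{sss:constraints}
Suppose that $\XX$ is geometric below level $j$. Then $\bX_Q=E_Q+v_Q$ with $E_Q\in G_1^{(\le j)}$ and $v_Q\in T_1^{(j)}$. The class $\pi(Q)$ of $v_Q$ in $T_1^{(j)}/\fg_1^{(j)}$ is the class of $(\log_*\bX_Q)^{(j)}$, so it does not depend on the decomposition. Under~\eqref{eq:comp}, the terms $v_Q$ add and the terms $E_Q$ compose within $G_1^{(\le j)}$. Hence $\pi$ is additive. By Lemma~\ref{lem:Tgroup}, $\pi(Q)$ is also the class of
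\[
\big(\log_*\bX_Q-\log_*\bT(x,w)\big)^{(j)}=O(g\,d^{(j-1)\rho}).
\]
Here we used~\eqref{eq:H3'} and the fact that level $i$ of both arguments is $O(d^{i\rho})$. Thus $\pi$ is negligible, so $\pi=0$. Similarly, the class of $(\log x)^{(j)}$ modulo $\fg_0^{(j)}$ is additive and $O(h^{j\rho})$. Hence the edges are group-like, as is known from~\cite{CDLL16}. This proves (1).

Whether or not $\XX$ is geometric, $\delta\Phi$ and $xy-wz$ both solve~\eqref{eq:linear} and agree below level $j$. Therefore
\[
Z\coloneqq(\delta\Phi-xy+wz)^{(j)}
\]
is additive. It is $O(g\,d^{(j-1)\rho})$ by~\eqref{eq:Rbdy}, so it vanishes. By Lemma~\ref{lem:linear}, we have constructed a multiplicative functional of level $j$.

If two H\"older extensions agree below level $j$, the differences of their edges and of their $R$ at level $j$ are additive and negligible. This proves uniqueness.

\subsubsection{Decay and Continuity}
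We have
\[
\sum_{i=1}^{j-1}\frac{j^2}{i^2(j-i)^2}=\sum_{i=1}^{j-1}\Big(\frac1i+\frac1{j-i}\Big)^2<7.
\]
Choose $L_0$ so that $p_j\le L_0^j/(7Cj^2)$ for $j\le n$. By~\eqref{eq:prec}, this holds for all $j$. Then~\eqref{eq:rrec} gives
\[
r_j\le C'\sum_{i<j}r_iL_0^{j-i}+C'j^4L_0^j
\]
with $C'$ independent of $j$. By induction, $r_j\le L_1^j$ for a sufficiently large $L_1$.

The inverses of the edges are multiplicative in the opposite order, and their levels above $n$ are negligible. By Lemma~\ref{lem:sew}, their constants in \eqref{H1} also satisfy~\eqref{eq:prec}, and so grow at most exponentially. Next, Lemma~\ref{lem:bracket} and \eqref{H3} give
\[
\|\{x,w\}^{(j)}\|\le2j^3L_0^j(|Q|/d^2)^\rho\,\omega_j(2d),\qquad\|R^{(j)}\|\le jL_1^j(|Q|/d^2)^a\,\omega_j(2d).
\]
Since $\bX_Q-1=(\{x,w\}+R)z^{-1}w^{-1}$, the bound on $\bX_Q^{(j)}$ follows from~\eqref{eq:binom}.

For two functionals with $\varepsilon=\|\XX;\YY\|_n>0$, we replace $p_j$ by the sum of its values for $\XX$ and $\YY$ and $\varepsilon^{-1}$ times its value for their difference. We do the same for $r_j$ and for the inverses. All defects above are multilinear in the lower levels. By telescoping products, the new quantities satisfy the same recursions, with initial values bounded in terms of $M$. This proves (2).

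For (3), choose $\vartheta<1$ with $\vartheta(n\rho+a+b)>2$. A difference bounded both by $o(1)$ and by a weight is bounded by $o(1)$ times the $\vartheta$th power of that weight. Hence the sequence converges in the distance with exponents $\vartheta\brho$. By uniqueness, the extensions for $\brho$ and $\vartheta\brho$ agree, and (2) applies. We refer to this argument as \emph{interpolation}. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Lifting a Surface}
The increments of a $\rho$-H\"older surface with $\|\square_QX\|\lesssim g(Q)$ form a geometric $\brho$-H\"older functional of level one, since $A^{(1)}=B^{(1)}=\square_QX$.

\begin{proof}[Proof of Corollary~\ref{cor:young}]
Since $\rho+\sigma>1$, Section~\ref{sss:edges} applies with $n=1$. It gives unique edges at level two, and they are group-like by Section~\ref{sss:constraints}. The element $xyz^{-1}w^{-1}$ is group-like with vanishing first level, so its second level $(xy-wz)^{(2)}$ is antisymmetric. There is thus a unique $\Phi^{(2)}\in\Lambda^2V$ with $\delta\Phi^{(2)}=(xy-wz)^{(2)}$. It is additive, and \eqref{H3} is automatic. This construction is Lipschitz on bounded sets. Since $2\rho+2\sigma>2$, Theorem~\ref{thm:main} applies with $n=2$. Part (3) for $n=1$ follows by interpolation.
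\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We construct level $j\ge2$ as above, using Lemma~\ref{lem:sewlow} with $\eta=\rho$ and $\gamma=(j-1)\rho$ in place of Lemma~\ref{lem:sew}. The excluded cases $j\rho=1$ and $(j+1)\rho=2$ do not occur.

For the edges, we obtain \eqref{H1} directly. We obtain \eqref{H2} by linearity, because the difference of the functions $\xi$ on two lines at distance $\ell$ has defect $O(\ell^\rho h^{j\rho})$. The projection of $(\log x)^{(j)}$ onto a fixed complement of $\fg_0^{(j)}$ is additive and obeys the same two bounds. Subtracting it from $x^{(j)}$ makes the edges group-like.

Section~\ref{sss:interior} now gives a solution of~\eqref{eq:linear} which satisfies \eqref{H3}. The functions $\pi$ and $Z$ of Section~\ref{sss:constraints} need not vanish, but they are still additive and $O(g\,d^{(j-1)\rho})$. We may therefore subtract linear images of them from $\Phi^{(j)}$. We first subtract a linear lift of $\pi$, which makes $\bX_Q$ group-like. After this, $Z$ is the difference of the group-like elements $\delta\bX_Q$ and $xyz^{-1}w^{-1}$, which agree below level $j$. Hence $Z\in\fg_0^{(j)}=\delta\fg_1^{(j)}$. Subtracting a linear lift of $Z$ to $\fg_1^{(j)}$ gives the boundary identity and keeps $\bX_Q$ group-like.
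\end{proof}

\section{Rough Membranes}

We now consider maps $X:[0,1]^k\to V$. In dimensions $m\ge3$, the terms of Kapranov's crossed complex are the spaces $S(V)\otimes\Lambda^mV$, dual to polynomial $m$-forms, with the Koszul differential~\cite[Section 1.5]{Kap15}. In this section, we work with these abelian components in every dimension.

\subsection{Moments and Cumulants}
Let $\cA=S(V)\otimes\Lambda(\bar V)$ be the graded commutative algebra generated by an even copy $V$ and an odd copy $\bar V$, both of level one. Level $j$ is given the quotient norm from $(V\oplus_1\bar V)^{\otimes j}$, and we allow formal series in the level. Let $\delta$ and $\hh$ be the odd derivations with
\[
\delta\bar v=v,\quad\delta v=0,\qquad\hh v=\bar v,\quad\hh\bar v=0.
\]
Then $\delta^2=0$, and $\delta\hh+\hh\delta$ is multiplication by $j$ at level $j$. We adjoin odd variables $\epsilon_1,\dots,\epsilon_k$ of level zero, which are annihilated by $\delta$ and $\hh$. For $S\subset[k]=\{1,\dots,k\}$, let $\cB_S$ consist of the elements of exterior degree $|S|$ in $\cA$, multiplied by $\prod_{i\in S}\epsilon_i$. The sum of the $\cB_S$ is a commutative algebra.

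An \emph{$S$-face} is a set $F=Q\times\{s\}$, where $Q\subset[0,1]^S$ is a box and $s\in[0,1]^{S^c}$. We write $p=p(F)$ for its lowest corner. For $T\subset S$, let $F_T$ be the $T$-face of $F$ which contains $p$. For $i\in S$, let $F_i^-$ and $F_i^+$ be the lower and upper $(S\setminus i)$-faces of $F$.

A \emph{membrane functional of level $n$ over $X$} assigns to each $S$-face an element $M(F)\in\cB_S^{(\le n)}$, additively under cuts, such that $M(\{p\})=e^{X_p}$ and
\begin{equation}\label{eq:stokes}
\delta M(F)=\sum_{i\in S}\epsilon_i\big(M(F_i^+)-M(F_i^-)\big).
\end{equation}
For smooth $X$, the \emph{moments}
\begin{equation}\label{eq:moments}
M(F)=\int_Fe^X\prod_{i\in S}\big(\overline{\partial_iX}\,\epsilon_i\big)
\end{equation}
form a membrane functional, and~\eqref{eq:stokes} is Stokes' theorem. Any map $X$ has exactly one functional of level one, given by its increments. We put
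\[
\bM(F)\coloneqq\sum_{T\subset S}M(F_T),\qquad\bK(F)\coloneqq\log\bM(F)=\sum_{T\subset S}K(F_T),\quad K(F_T)\in\cB_T.
\]
The component in $\cB_T$ depends only on $F_T$, because setting $\epsilon_i=0$ for $i\notin T$ is an algebra morphism. We call $K(F)$ the \emph{cumulant} of $F$. We have $K(\{p\})=X_p$. For a smooth surface, $K(Q)$ is the moment of $X-X_p$ minus the moment of its approximating translation surface. Cumulants thus play the role of $\bX_Q-\bT(x,w)$.

For a function $f$ on $[0,1]^U$, let
\[
\|f\|_U\coloneqq\sum_{U'\subset U}\sup\frac{\|\Delta_{U'}f\|}{\prod_{i\in U'}h_i^\rho},
\]
where $\Delta_{U'}$ is the mixed difference with steps $h_i$ in the coordinates $i\in U'$. This norm is complete, and it is submultiplicative by the Leibniz rule. Fixing a coordinate does not increase it, and taking a difference with step $h_i$ in the coordinate $i$ gives a function with $\|\Delta_if\|_{U\setminus i}\le h_i^\rho\|f\|_U$. For a box $Q\subset[0,1]^S$, we regard $K(Q)$ as the function $s\mapsto K(Q\times\{s\})$ on $[0,1]^{S^c}$.

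\begin{definition}
A membrane functional of level $n$ is \emph{rectangular $\rho$-H\"older} if $\|X\|_{[k]}<\infty$ and
\begin{equation}\label{eq:K}
\|K^{(j)}(Q)\|_{S^c}\lesssim|Q|^\rho d(Q)^{(j-1)\rho}
\end{equation}
for all $j\le n$, all nonempty $S\subset[k]$ and all boxes $Q\subset[0,1]^S$. Its norm $\|M\|_n$ is the maximum of $\|X\|_{[k]}$ and the best constants in~\eqref{eq:K}. Distances are defined from differences of cumulants.
\end{definition}

\subsection{The Membrane Extension Theorem}

\begin{theorem}\label{thm:membrane}
Let $V$ be a Banach space, let $N_k=\lfloor k/\rho\rfloor-k+1$, and let $M$ be a rectangular $\rho$-H\"older membrane functional of level $n\ge1$.
\begin{enumerate}
\item If $n\ge N_k$ or $\rho>\frac12$, then $M$ has a unique rectangular $\rho$-H\"older extension to each higher level. Each extension map is Lipschitz on bounded sets, and preserves uniform convergence of bounded sequences.
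\item If $m/\rho\notin\N$ for $m=1,\dots,k$, then $M$ has a rectangular $\rho$-H\"older extension to level $\infty$, whatever the value of $n$.
\item For any such functional of level $\infty$, there is a constant $L$ such that, for all $j$ and all faces $F$ of positive dimension,
\[
\|(e^{-X_p}M(F))^{(j)}\|\le(L\,d(F)^\rho)^j/j!.
\]
\end{enumerate}
\end{theorem}

The proof rests on two identities which replace~\eqref{eq:R} and~\eqref{eq:Rbdy}. We write $D_i(F)=\bK(F_i^+)-\bK(F_i^-)$, and the subscript $[i]$ selects the terms containing $\epsilon_i$.

\begin{lemma}\label{lem:identities}
Let $M(F)\in\cB_S$ be any assignment with $M(\{p\})=e^{X_p}$. For a cut of $F$ in direction $i$, we have
\begin{equation}\label{eq:chen}
\bM_{[i]}(F)-\bM_{[i]}(F')-\bM_{[i]}(F'')=\bM(F_i^-)\Big(\bK_{[i]}(F)-\bK_{[i]}(F')-e^{D_i(F')}\bK_{[i]}(F'')\Big).
\end{equation}
For every $S$-face, we have
\begin{equation}\label{eq:stokesK}
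\delta\bM(F)-\sum_{i\in S}\epsilon_i\big(\bM(F_i^+)-\bM(F_i^-)\big)=\bM(F)\Big(\delta\bK(F)-\sum_{i\in S}\epsilon_i\big(e^{D_i(F)}-1\big)\Big).
\end{equation}
\end{lemma}
\begin{proof}
Since $\epsilon_i^2=0$, we have $\bM_{[i]}(F)=\bM(F_i^-)\bK_{[i]}(F)$. The lower faces of $F'$ and $F''$ in direction $i$ are $F_i^-$ and $(F')_i^+$, which gives~\eqref{eq:chen}. For~\eqref{eq:stokesK}, we use $\delta\bM=\bM\,\delta\bK$ and $\epsilon_i\bM(F)=\epsilon_i\bM(F_i^-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membrane}]
Suppose that the levels below $j$ have been constructed, where $j>n$.

\textbf{Step 1: The Basic Estimate.} Let $F=Q\times\{s\}$ be an $S$-face with side lengths $h_i$, and let $T\subset S\setminus i$. At each level $m$ where~\eqref{eq:K} is known, the component of $D_i(F)$ in $\cB_T^{(m)}$ has $\|\cdot\|_{S^c}$ norm
\begin{equation}\label{eq:basic}
O\Big(h_i^\rho\,d^{(m-1)\rho}\prod_{l\in T}h_l^\rho\Big).
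\end{equation}
The factor $h_i^\rho$ comes from the difference in the coordinate $i$. For $T=\emptyset$, only $m=1$ occurs, and we use $\|X\|_{[k]}$. In a nonzero product of such components, the sets $T$ are disjoint and the levels add. Since $h_i\le d$, the bound~\eqref{eq:basic} also holds for $e^{D_i(F)}-1$.

\textbf{Step 2: Sewing.} Place zero at level $j$ of all cumulants, and let $\Xi(F)$ be level $j$ of the resulting $M(F)$. The left-hand side of~\eqref{eq:chen} vanishes below level $j$, and $\bM(F_i^-)$ has constant term one. Hence the bracket on the right also vanishes below level $j$, and agrees with the left-hand side at level $j$. Thus $\df\Xi$ is the component in $\cB_S^{(j)}$ of
\[
-\big(e^{D_i(F')}-1\big)\bK_{[i]}(F'').
\]
By~\eqref{eq:basic} and~\eqref{eq:K}, a term with factors of levels $m$ and $j-m$ is $O(h_i^\rho|Q|^\rho d^{(j-2)\rho})$. Therefore
\[
\|\df\Xi\|_{S^c}\lesssim|Q|^\rho d^{(j-1)\rho}.
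\]
We sew in dimension $|S|$, with $\eta=\rho$ and $\gamma=(j-1)\rho$, and with values in the Banach space defined by $\|\cdot\|_{S^c}$. Lemma~\ref{lem:sew} applies when
\begin{equation}\label{eq:threshold}
(j-1)\rho>|S|(1-\rho),
\end{equation}
and Lemma~\ref{lem:sewlow} applies under the hypothesis of (2). In either case, we set $M^{(j)}=\cI\Xi$. This is additive, and the new cumulant $K^{(j)}=\cI\Xi-\Xi$ satisfies~\eqref{eq:K}.

\textbf{Step 3: Stokes' Identity.} Let $Z(F)$ be the left-hand side minus the right-hand side of~\eqref{eq:stokes} at level $j$. It is additive. As in Step 2, identity~\eqref{eq:stokesK} shows that $Z(F)$ is the part of
\begin{equation}\label{eq:Z}
\delta\bK(F)-\sum_{i\in S}\epsilon_i\big(e^{D_i(F)}-1\big)
\end{equation}
which has level $j$ and contains all $\epsilon_i$ with $i\in S$. By Step 1, $\|Z\|_{S^c}\lesssim|Q|^\rho d^{(j-1)\rho}$. Under~\eqref{eq:threshold}, $Z$ is negligible and so vanishes. The difference of two extensions vanishes for the same reason. If $n\ge N_k$, then~\eqref{eq:threshold} holds for all $S$, which proves existence and uniqueness in this case.

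For (2), we correct the faces in order of increasing dimension. If~\eqref{eq:stokes} holds on smaller faces, then applying it twice and using $\epsilon_i\epsilon_l=-\epsilon_l\epsilon_i$ gives $\delta Z=0$. Hence $Z=\delta\hh Z/j$. Subtracting $\hh Z/j$ from $M^{(j)}$ restores~\eqref{eq:stokes}, and preserves additivity and~\eqref{eq:K}.

\textbf{Step 4: The Young Regime.} Let $\rho>\frac12$. Then~\eqref{eq:threshold} holds whenever $|S|<j$. For $|S|\ge j$, we start from $M^{(j)}=0$ and apply the correction in Step 3, which gives an additive solution of~\eqref{eq:stokes}. On $\cB_S^{(j)}$ we have $\hh=0$ for reasons of degree, so $\hh\delta=j$ there. Thus the solution is unique. Moreover, the vanishing of~\eqref{eq:Z} and Step 1 give the bound~\eqref{eq:K} for $\delta K^{(j)}$, and hence for $K^{(j)}=\hh\delta K^{(j)}/j$.

All the operations used are bounded multilinear maps or the linear sewing map. This gives the Lipschitz statement in (1), and the statement on uniform convergence follows by interpolation.

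\textbf{Step 5: Decay.} Put $\mu(G)=e^{-X_{p(G)}}M(G)$. This is a sum of products of cumulants, so $\mu^{(i)}(G)=O(d(G)^{i\rho})$ for each $i$. Let $m=\lfloor k/\rho\rfloor$. Choose $L_0$ so that $\|X_p-X_q\|\le L_0|p-q|_\infty^\rho$, and so that $\|\mu^{(i)}(G)\|\le(L_0d(G)^\rho)^i/i!$ for $i\le m$. Fix $F$ and $j>m$. For subboxes $G$ of $F$, the function
\[
\Theta(G)=\big(e^{X_{p(G)}-X_{p(F)}}\mu^{(>m)}(G)\big)^{(j)}
\]
is negligible. Additivity of $M$ gives
\[
\df\Theta=\Big(e^{X_{p(G)}-X_{p(F)}}\big(e^{X_{p(G'')}-X_{p(G)}}\mu^{(\le m)}(G'')\big)^{(>m)}\Big)^{(j)}.
\]
By the multinomial theorem, this has norm at most
\[
\big(d(G)/d(F)\big)^{(m+1)\rho}\,(3L_0d(F)^\rho)^j/j!.
\]
Since $\Theta(F)=\mu^{(j)}(F)$, Lemma~\ref{lem:sew} with $\eta=0$ and $\gamma=(m+1)\rho$ proves (3).
\end{proof}

For smooth $X$, the lift with $\rho=1$ is given by~\eqref{eq:moments}. Indeed, consider the lowest level $j$ at which they differ, and a smallest set $S$ for that level. The difference is additive, is $O(d^j)$, and is annihilated by $\delta$. It vanishes by negligibility if $j>|S|$, and by injectivity of $\delta$ if $j\le|S|$.

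\subsection{Polynomials of Paths}
The next result supplies uniform bounds for the examples in Section~\ref{sec:optimal}.

\begin{proposition}\label{prop:poly}
Let $X(s)=P(\xi^1(s_1),\dots,\xi^k(s_k))$, where $P$ is a polynomial map between finite dimensional spaces and the paths $\xi^i$ are smooth. Then each rectangular $\rho$-H\"older norm $\|M\|_n$ is bounded in terms of $n$, $\rho$, $P$, the points $\xi^i(0)$ and the $\rho$-H\"older rough path norms of the $\xi^i$.
\end{proposition}
\begin{proof}
Let $F$ be an $S$-face with corner $p$ and side lengths $h_i$. We expand~\eqref{eq:moments} around $\xi(p)=(\xi^i(p_i))_i$. Then $K^{(j)}(F)$ is a finite sum of terms $c(\xi(p))\prod_{i\in S}\sigma_i$. Here $c$ is a polynomial determined by $P$, and $\sigma_i$ is a signature coordinate of $\xi^i$ over the $i$th side, of some level $m_i\ge1$. Let $\Sigma_m$ be the sum of the terms with $\sum_im_i=m$.

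We claim that $\Sigma_m=0$ for $m<j+|S|-1$. Extend each $\xi^i$ smoothly to $\R$ with bounded derivative. For $0<\tau\le1$, replace it by
\[
t\mapsto\xi^i(p_i)+\tau\big(\xi^i(p_i+(t-p_i)/\tau)-\xi^i(p_i)\big),
\]
and shrink $F$ towards $p$ by the factor $\tau$. The cumulant becomes $\sum_m\tau^m\Sigma_m$. The new paths are uniformly Lipschitz, so the new membranes are bounded in $\|\cdot\|_{[k]}$ with exponent one. By Theorem~\ref{thm:membrane}(1) with that exponent, the cumulant is $O(\tau^{j+|S|-1})$. This proves the claim.

In each remaining term, Lyons' extension theorem gives
\[
\prod_{i\in S}|\sigma_i|\lesssim\prod_{i\in S}h_i^{m_i\rho}\le|Q|^\rho d^{(j-1)\rho}.
\]
Finally, $c(\xi(p))$ and $X$ are polynomials in $\rho$-H\"older functions of single coordinates, so their norms $\|\cdot\|_{S^c}$ and $\|\cdot\|_{[k]}$ are bounded.
\end{proof}

\section{Optimality}\label{sec:optimal}

In this section, we show that the numbers $N$ and $N_k$ cannot be lowered. Levels up to the dimension of the parameter cube are determined on its interior by the boundary, so we consider higher levels. We treat two settings together:
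\begin{enumerate}
\item[(S)] $\brho$-H\"older multiplicative functionals, with $k=2$ and $3\le n\le N$;
\item[(M)] rectangular $\rho$-H\"older membrane functionals, with $k\ge2$ and $k+1\le n\le N_k$.
\end{enumerate}
In the rectangular case, these ranges of $n$ are nonempty exactly when $\rho\le\frac12$. The \emph{trivial} functional is that of the zero map.

\begin{theorem}\label{thm:optimal}
Let $V=\R^{k+1}$, in either setting.
\begin{enumerate}
\item The trivial functional of level $n-1$ has infinitely many H\"older extensions to level $n$. In setting (S), they can be taken geometric.
\item In setting (S), assume that $\rho<\frac12$ or $n=3$. There is a sequence of smooth maps whose functionals are bounded in $\|\cdot\|_{n-1}$ and converge uniformly to the trivial functional in all levels below $n$, while level $n$ on $[0,1]^k$ does not tend to zero.
\end{enumerate}
\end{theorem}

The assumption in (2) excludes only $\rho=a+b=\frac12$ with $n=4$, so it always holds in the rectangular case. The examples are modelled on the pure area rough path and on the oscillating forms in~\cite[Section 3.2]{Zus11}. They use two frequencies. A fast oscillation creates a prescribed density at level $k+1$, and a slower one resonates with that density at level $n$.

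\begin{proof}
\textbf{Step 1: Exponents and Nonuniqueness.} Let $m=n-k-1$. In setting (S), put $\eta=a$ and $W_j=g\,d^{(j+2)\rho}$. In setting (M), put $\eta=\rho$ and $W_j=|Q|^\rho d^{(k+j)\rho}$. Thus $W_j$ is the weight for the interior at level $k+1+j$. The upper bound on $n$ reads
\begin{equation}\label{eq:hyp}
(m+2)\rho+a+b\le2\quad\text{in (S)},\qquad(m+2k)\rho\le k\quad\text{in (M)}.
\end{equation}
In both cases, $(m+k-1)\rho<k(1-\eta)$. We can therefore write $m=m_1+\dots+m_k$ with integers $m_i\ge0$ such that $m_i\rho<1-\eta$. If $j=j_1+\dots+j_k$ with $j_i\ge0$, then~\eqref{eq:hyp} gives
\begin{equation}\label{eq:weights}
\prod_{i=1}^kh_i^{1+(j_i-m_i)\rho}\le|Q|^\eta d^{\,k(1-\eta)+(j-m)\rho}\le W_j(Q).
\end{equation}
In particular, $|Q|\le W_m(Q)$.

Let $e_0,\dots,e_k$ be the standard basis of $V$. In setting (M), put
\[
c_0=\delta\Big(\bar e_0\prod_{i=1}^k\bar e_i\epsilon_i\Big),\qquad c_j=e_0^jc_0.
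\]
In setting (S), put
\[
c_0=[e_0,e_1\wedge e_2]+[e_1,e_2\wedge e_0]+[e_2,e_0\wedge e_1],\qquad c_j=\ad_{e_0}^jc_0\in\fg_1.
\]
Then $\delta c_j=0$, by $\delta^2=0$ or by the Jacobi identity. Clearly $c_j\ne0$ in (M). In (S), consider the map $T_1\to S(V)\otimes\Lambda^2V$ which symmetrizes the left tensor factor and takes the constant term of the right one. It is well defined because it annihilates Peiffer elements, and it sends $c_j$ to $e_0^j(e_0\otimes e_1\wedge e_2+\text{cyclic})\ne0$. Placing any multiple of $|Q|c_m$ at level $n$ of the $k$-dimensional boxes now proves (1).

\textbf{Step 2: The Fast Oscillation.} Fix smooth real functions $u,\varphi_1,\dots,\varphi_k$ on $[0,1]$. For $\lambda\ge1$, let
\[
\alpha(t)=\lambda^{-1/2}\sin\lambda t,\qquad f_i(t)=2\lambda^{-1/2}\varphi_i(t)\cos\lambda t,
\]
and define
\[
Y=\sum_iu(s_i)e_0,\qquad X^0=Y+\sum_i\alpha(s_i)e_i,\qquad\Pi=\prod_if_i(s_i),\qquad X=X^0+\Pi e_0.
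\]
The paths $\xi^i=(\alpha,f_i,u)$ are $\frac12$-H\"older uniformly in $\lambda$. Their second levels over an interval of length $h$ are uniformly $O(h)$. Indeed, $\alpha$ and $f_i$ are $O(\lambda^{-1/2})$ with derivatives $O(\lambda^{1/2})$, and entries involving $u$ can be written as integrals against $du$ by parts. By Proposition~\ref{prop:poly}, the moments $M$ of $X$ are bounded in every rectangular $\frac12$-H\"older norm, uniformly in $\lambda$.

We compute their limit level by level, uniformly over $S$-faces $F$. Put $\theta_i=\overline{\partial_iX^0}\,\epsilon_i$. We have $\theta_i=O(\lambda^{1/2})$, $\Pi=O(\lambda^{-k/2})$ and $\partial_i\Pi=O(\lambda^{1-k/2})$. Since $\bar e_0^2=0$,
\[
M(F)=\int_Fe^{X^0}e^{\Pi e_0}\Big(\prod_{i\in S}\theta_i+\sum_{i\in S}\partial_i\Pi\,\bar e_0\epsilon_i\prod_{l\in S\setminus i}\theta_l\Big).
\]
The terms of order at least two in $\Pi$ are $O(\lambda^{(1-k)/2})$. In the linear terms containing $\partial_i\Pi$, we integrate by parts in $s_i$. The boundary terms are $O(\lambda^{-1/2})$, so
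\[
M(F)=M^{X^0}(F)+\int_Fe^{X^0}\,\Pi\,\delta\Big(\bar e_0\prod_{i\in S}\theta_i\Big)+O(\lambda^{-1/2}),
\]
where the superscript indicates the map whose moments are taken. The first term factors into integrals along the curves $\alpha e_i+ue_0$. It tends to $M^Y(F)$, as one sees by integrating the terms containing $\alpha'$ by parts. The second term is $O(\lambda^{-1/2})$ unless $S=[k]$. In that case, its integrand is $e^{X^0}c_0\prod_i2\varphi_i(s_i)\cos^2\lambda s_i$, so the term tends to $c_0\int_Fe^Y\prod_i\varphi_i(s_i)$.

Since $Y$ is a sum of functions of single coordinates, its cumulants vanish on faces of dimension at least two. The limit functional therefore has the cumulants of $Y$ on all faces of dimension less than $k$, and on $k$-dimensional boxes it has
\begin{equation}\label{eq:limit}
K(Q)=\sum_{j_1,\dots,j_k\ge0}c_{j_1+\dots+j_k}\prod_{i=1}^k\frac{H_{i,j_i}}{j_i!},\qquad H_{i,j}\coloneqq\int_{p_i}^{p_i+h_i}(u(t)-u(p_i))^j\varphi_i(t)\,dt.
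\end{equation}

\textbf{Step 3: The Nonabelian Limit.} Let $k=2$. Up to translation, the horizontal path of $X$ at height $t$ is the image of $\xi^1$ under a linear map which is affine in $f_2(t)$. The analogous statement holds vertically. This gives \eqref{H1} and \eqref{H2} for $\brho=(\frac12,\frac12,\frac12)$, uniformly in $\lambda$. Since $f_i\to0$ and $\alpha\to0$, the first two levels of the edges converge uniformly to those of $Y$. All levels do so by Lyons' continuity theorem and interpolation.

By~\eqref{eq:low}, levels two and three of $\bX_Q$ and of $\bX_Q-\bT(x,w)$ are fixed linear images of $e^{-X_p}M(Q)$ and of $K(Q)$ respectively. This linear map takes $c_0$ of setting (M) to $c_0$ of setting (S). Hence the functionals are bounded in the rectangular $\frac12$-H\"older norm $\|\cdot\|_3$. Up to level three, they converge uniformly to the functional $\YY$ which has the edges of $Y$ and the interior
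\[
\bY_Q=1+\int_Qe^{\ad(Y-Y_p)}(c_0)\,\varphi_1(s_1)\varphi_2(s_2).
\]
This formula defines a multiplicative functional of level $\infty$, because the edges commute and $*$-products of elements of $\ker\delta$ vanish. For $\YY$ we have $A=B=0$ and $\{x,w\}=0$. Also $\bY_Q^{(2)}=0$, and $\bY_Q^{(j)}=O(|Q|d^{j-3})$ for $j\ge3$. So $\YY$ is rectangular $\frac12$-H\"older. For these exponents $N=3$, and Theorem~\ref{thm:main} gives uniform bounds and uniform convergence to $\YY$ in every level. Note that $\bY_Q-1$ is again given by the series in~\eqref{eq:limit}.

If $m=0$ and $\rho\le\frac12$, the choice $u=0$ and $\varphi_i=1$ now proves (2) in both settings.

\textbf{Step 4: The Slow Oscillation.} Let $\rho<\frac12$. For $\nu\ge1$, we take
\[
u(t)=\nu^{-\rho}\cos\nu t,\qquad\varphi_i(t)=\nu^{m_i\rho}\cos(m_i\nu t).
\]
Over an interval of length $h$, the increments of $u$ are at most $2\min(h,1/\nu)^\rho$. Hence
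\begin{equation}\label{eq:Hone}
|H_{i,j}|\lesssim h_i\,\nu^{m_i\rho}\min(h_i,1/\nu)^{j\rho}.
\end{equation}
If $j<m_i$, the integrand of $H_{i,j}$ has mean zero over a period, so we also have
\begin{equation}\label{eq:Htwo}
|H_{i,j}|\lesssim\nu^{-1+(m_i-j)\rho},
\end{equation}
where the exponent is negative. We use~\eqref{eq:Htwo} when $j<m_i$ and $h_i>1/\nu$, and~\eqref{eq:Hone} otherwise. This gives
\[
|H_{i,j}|\lesssim h_i^{1+(j-m_i)\rho}\qquad\text{uniformly in }\nu.
\]
By~\eqref{eq:weights}, and since $u$ is uniformly $\rho$-H\"older, the limit functionals of Steps 2 and 3 are bounded in the norm $\|\cdot\|_n$ of the given setting, uniformly in $\nu$.

As $\nu\to\infty$, the same two estimates give $H_{i,j}\to0$ uniformly for $j\ne m_i$. Averaging over periods gives $H_{i,m_i}\to2^{-m_i}h_i$. Since $Y\to0$, the levels below $n$ converge uniformly to those of the trivial functional, and level $n$ converges to
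\[
\frac{2^{-m}}{m_1!\cdots m_k!}\,|Q|\,c_m\ne0.
\]
For fixed $\nu$, interpolation shows that the convergence as $\lambda\to\infty$ holds in the rectangular $\rho$-H\"older distance up to level $n$, because $\rho<\frac12$. This distance dominates the $\brho$-H\"older distance. Choosing $\lambda=\lambda(\nu)$ so that it is at most $1/\nu$ proves (2).

\textbf{Step 5: The Remaining Case.} It remains to treat setting (S) with $n=3$ and $\rho>\frac12$. Here $2-2\rho\ge a+b\ge\rho$, so $|Q|^{1-\rho}\le g$. We take
\[
X_{s,t}=\alpha(s)e_1+\alpha(t)e_2+f(s)f(t)e_0,\qquad\alpha(t)=\lambda^{-\rho}\sin\lambda t,\quad f(t)=2\lambda^{\rho-1}\cos\lambda t.
\]
Uniformly in $\lambda$, the functions $\alpha$ and $\lambda^{\rho-1}f$ are $\rho$-H\"older, and $f$ is $(1-\rho)$-H\"older. This gives \eqref{H1} by Young's estimate, and \eqref{H2} at level one. At level two, the entries of a horizontal edge which depend on $t$ are
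\[
f(t)\int(\alpha-\alpha(s_1))\,df,\qquad f(t)\int(f-f(s_1))\,d\alpha,\qquad\tfrac12f(t)^2(f(s_2)-f(s_1))^2.
\]
The two integrals and $\lambda^{\rho-1}(f(s_2)-f(s_1))^2$ are $O(h)$. Thus $A^{(2)}=O(h\ell^{1-\rho})=O(g\,h^\rho)$, and $B^{(2)}$ is bounded symmetrically. Since \eqref{H3} is automatic at level two, the functionals are bounded in $\|\cdot\|_2$. As $X\to0$ with bounded $\rho$-H\"older norm, their first two levels tend to zero uniformly. On the other hand, by~\eqref{eq:low}, the coefficient of $e_0\otimes(e_1\wedge e_2)$ in $\bX^{(3)}_{[0,1]^2}$ is $(\int_0^1f\,d\alpha)^2+o(1)$, which tends to one.
\end{proof}

\begin{remark}
If~\eqref{eq:hyp} is strict, we can apply (2) with all exponents multiplied by a factor slightly larger than one. By interpolation, the levels below $n$ then converge in the original H\"older distance. So level $n$ of a smooth map is not a continuous function of the lower levels in that distance either.
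\end{remark}

\begin{remark}
For $\rho<\frac12$, the edges in the examples obey uniform rectangular $\rho$-H\"older bounds, whatever the values of $a$ and $b$. Taking $a=b=\rho/2$ shows that $\lfloor2/\rho\rfloor$ is optimal for the class in~\cite[Appendix G]{Lee24}, in which only the edges have rectangular regularity.
\end{remark}

\section{Conclusion and Outlook}
Rectangular regularity makes a surface close to a translation surface at small scales, and makes the cumulants of a membrane small. For $k$ parameters, this lowers the number of levels in the extension theorem to $\lfloor k/\rho\rfloor-k+1$. This number is optimal for $\rho\le\frac12$, and no additional data is needed for $\rho>\frac12$. We leave the following questions open.
\begin{itemize}
\item \textbf{Critical Exponents.} The extension and optimality theorems include the critical exponents, but the lifting theorems do not. At which of them does every rectangular H\"older map have a lift?
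\item \textbf{Smooth Approximation.} Is every geometric rectangular H\"older functional a uniform limit of signatures of smooth surfaces, with uniformly bounded norms?
\item \textbf{Higher Holonomy.} For $k\ge3$, we have extended the abelian components of Kapranov's construction, and Theorem~\ref{thm:main} treats nonabelian data on each two-dimensional face. It would be interesting to assemble these into a holonomy on a higher groupoid of rough membranes.
\end{itemize}

\end{document}
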